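\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\LL}{\mathfrak L}
\newcommand{\W}{\mathfrak W}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
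\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The classical Yang--Baxter equation over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical Yang--Baxter equation with spectral parameters for a finite dimensional central simple Lie algebra over an arbitrary field. Every solution with the standard pole comes from a curve of geometric genus at most one. In characteristic different from $2$ and $3$, the solutions of genus one are exactly the forms of Belavin's $r$-matrix, and we parametrize them by theta groups. In particular, Lie algebras of Cartan type and Melikyan algebras have none. Over every field of characteristic zero we also classify the trigonometric solutions. As an application, we determine which real simple Lie algebras carry elliptic, hyperbolic and circular $r$-matrices.
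\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\g$ a finite dimensional Lie algebra over $k$ which is central simple, so that $\g\otimes\bar k$ is simple. Suppose that $\g$ has a non-degenerate symmetric invariant form $\kappa$, with Casimir element $\gamma$. By a \emph{solution} we mean a series
\begin{equation}\label{E:form}
r(x,y)=\frac{f(y)}{x-y}\,\gamma+h(x,y),\qquad f\in k[[y]]^\times,\quad h\in(\g\otimes\g)[[x,y]],
\end{equation}
satisfying the classical Yang--Baxter equation (CYBE)
\[
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,\qquad r^{12}(x,y)=-r^{21}(y,x).
\]
Solutions are \emph{equivalent} if they differ by a gauge transformation, a change of variable and a non-zero constant factor.

For $k=\CC$, Belavin and Drinfeld \cite{BD1,BD2} showed that a non-degenerate meromorphic solution is elliptic, trigonometric or rational. They proved that the elliptic ones are Belavin's $r$-matrices for $\Sl_n$, and they described the trigonometric ones by data on affine Dynkin diagrams. The three classes correspond to sheaves of Lie algebras on smooth, nodal and cuspidal cubics. This picture was developed by Cherednik \cite{Ch} and by Burban and Galinat \cite{BG}, and completed by Abedin and Burban \cite{AB} and by Polishchuk \cite{Po}.

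Other ground fields occur in the main applications. Integrable systems require $k=\RR$, and quantum groups lead to $k=\CC((\hbar))$. The corresponding classification problem is raised in \cite[Introduction and Remark 6.13]{AB}. Building on work of Ostapenko \cite{Os}, Abedin \cite{A} proved that over any field of characteristic zero a solution comes from a cubic curve. This does not say which sheaves, or which Lie algebras, occur. For constant $r$-matrices these questions have been studied over $\RR$ in \cite{AJ} and over other fields in \cite{KKPS,PS,AP}. With spectral parameters, particular real forms are known; see for instance \cite{LW}.

In positive characteristic there is an earlier difficulty. The bound on the genus of the curve is usually derived from the Killing form, which vanishes for all simple Lie algebras of Cartan type. Moreover, their invariant forms can be rescaled by automorphisms, so that a bundle of such algebras need not have degree zero.

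\medskip\noindent
Our results are the following.

\smallskip\noindent
1. \emph{Over any field and for any $\g$, a solution comes from a curve of geometric genus at most one} (Theorem \ref{T:genus}). The proof replaces the Killing form by the semistability of direct images under the Frobenius morphism. It uses neither skew-symmetry nor any classification of simple Lie algebras.

\smallskip\noindent
2. \emph{If $\operatorname{char}k\neq2,3$, solutions of genus one exist only for $\g=\Sl_1(A)$, where $A$ is a central simple associative algebra whose degree $n$ is invertible in $k$.} They are parametrized by an elliptic curve $E$ over $k$, a unit $d\in(\ZZ/n)^\times$ and an element of a torsor under $H^1(k,E[n])$ (Theorem \ref{T:elliptic}). In characteristic two this is false, and we exhibit a further elliptic family (Remark \ref{R:two}).

\smallskip\noindent
3. \emph{If $\operatorname{char}k=0$, trigonometric solutions are classified by a Galois action on an affine Dynkin diagram, a character $\varepsilon$ of order at most two, a compatible Belavin--Drinfeld quadruple, a norm class and a rational point of an affine conic} (Theorem \ref{T:trig}). For a division algebra $A$, a solution for $\Sl_1(A)$ with $\varepsilon=1$ exists if and only if $A$ is cyclic (Corollary \ref{C:cyclic}).

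\smallskip\noindent
4. Over $\RR$ a trigonometric solution is either hyperbolic ($\varepsilon=1$) or circular ($\varepsilon\ne1$). \emph{Every real form has a circular solution. It has a hyperbolic one if and only if no two black vertices of its Satake diagram are adjacent. It has an elliptic one if and only if it is $\Sl_n(\RR)$ or $\Sl_m(\mathbb H)$} (Theorem \ref{T:real}).

\medskip\noindent
We do not list the rational solutions, whose classification is wild already over $\CC$. Nor do we classify the solutions of genus zero in positive characteristic.

The paper is organized as follows. Section \ref{S:curve} attaches a curve to a solution, and Section \ref{S:genus} bounds its genus. Elliptic and trigonometric solutions are classified in Sections \ref{S:elliptic} and \ref{S:trig}. Section \ref{S:appl} treats division algebras and real forms.

\medskip\noindent
\emph{List of notation.} We write $p\ge0$ for the characteristic of $k$, $k^s\subseteq\bar k$ for its separable and algebraic closures, and $\cG=\Gal(k^s/k)$. The Lie algebra of elements of reduced trace zero in $A$ is $\Sl_1(A)$. The marked point of a curve is $o$. A sheaf is \emph{acyclic} if its cohomology vanishes. On an elliptic curve we put $\cL_\alpha=\cO(\alpha-o)$, and $e_n$ is the Weil pairing.

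\section{The curve of a formal solution}\label{S:curve}

\begin{definition}
A \emph{complement} is a Lie subalgebra $\W\subset\g((z))$ with $\g((z))=\g[[z]]\oplus\W$. It is \emph{Lagrangian} if it is isotropic for the form $\operatorname{res}_0\kappa(a,b)\,\omega$, for some $\omega\in k[[z]]^\times dz$. An \emph{equivalence} of complements is an isomorphism $\g[[z]]\to\g'[[z]]$, semilinear over a $k$-automorphism of $k[[z]]$, which takes $\W$ to $\W'$.
\end{definition}

Expand \eqref{E:form} in powers of $y$. The first tensor factors of the coefficients span a subspace $\W$ complementary to $\g[[z]]$. The series $r$ is a solution if and only if $\W$ is a subalgebra which is isotropic for $\omega=dz/f$, and $r$ is recovered from $(\W,\omega)$. This is the usual correspondence with Manin triples \cite[Subsection 5.1]{AB}. Its proof is a comparison of coefficients and is valid over any field.

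The notion of a complement requires no invariant form. Until the end of Section \ref{S:elliptic} we allow all complements, for all central simple $\g$.

The next statement is due to Ostapenko and Abedin in characteristic zero \cite{Os,A}. We give a proof which works in general.

\begin{proposition}\label{P:curve}
Let $\W$ be a complement and $O=\{u\in k((z))\mid u\W\subseteq\W\}$.
\begin{enumerate}
\item[(a)] We have $O\cap k[[z]]=k$, and $O$ contains a series with a pole of order $N$ for all large $N$.
\item[(b)] There are an integral projective curve $X=\Spec(O)\cup\{o\}$ and an acyclic torsion free coherent sheaf of Lie algebras $\cA$ on $X$ such that
\[
\widehat\cO_o=k[[z]],\qquad\widehat\cA_o=\g[[z]],\qquad\Gamma(X\setminus\{o\},\cA)=\W .
\]
The generic fibre of $\cA$ is simple.
\item[(c)] The formation of $(X,o,\cA)$ commutes with algebraic extensions of $k$.
\end{enumerate}
\end{proposition}

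\begin{proof}
(a) If $u\in O\cap zk[[z]]$ and $0\ne w\in\W$, then $u^Nw\in\W\cap\g[[z]]=0$ for large $N$. Hence $u=0$.

Let $M_N\subseteq\End(\g)$ be the span of all products of $N$ operators $\ad a$. Since $\g=[\g,\g]$, we have $M_N\subseteq M_{N+1}$. The union of these spaces is $\End(\g)$, because $\g$ is central simple. So $M_N=\End(\g)$ for $N\ge N_0$.

Let $J\subset\End(\g)((z))$ be the algebra of operators preserving $\W$. For each $a\in\g$, the space $\W$ contains a series $az^{-1}+\cdots$. Therefore $J$ contains a series $Yz^{-N}+\cdots$ for all $Y\in\End(\g)$ and $N\ge N_0$. By a theorem of Razmyslov \cite{Ra}, there is a multilinear non-commutative polynomial $c(Y_1,\dots,Y_l)$ whose values on $\End(\g)$ are scalars, not all zero. By multilinearity, its values on $J$ are scalar series, so they lie in $O$. Among them we find poles of every order $N\ge lN_0$.

(b) Filter $O$ and $\W$ by the order of the pole. By (a), $\gr O$ has finite codimension in $k[z^{-1}]$, while $\gr\W=z^{-1}\g[z^{-1}]$. So the Rees algebra of $O$ and the Rees module of $\W$ are finitely generated. Let $X$ be the Proj of the former and $\cA$ the sheaf defined by the latter.

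The curve $X$ has one point $o$ at infinity. If $\KK$ is the fraction field of $O$, then $\cO_o=\KK\cap k[[z]]$ and $\cA_o=\KK\W\cap\g[[z]]$. The field $\KK$ contains a series of order one, and the fibre of $\cA$ at $o$ is $\g$. This gives the two completions. It also gives $\KK\W\otimes_\KK k((z))=\g((z))$, so $\KK\W$ is simple. Finally, $H^0(\cA)$ and $H^1(\cA)$ are the kernel and the cokernel of $\W\oplus\g[[z]]\to\g((z))$.

(c) Let $k'/k$ be algebraic. The ring attached to $\W\otimes k'$ contains $O\otimes k'$ with finite codimension, by (a). It therefore lies in $\KK\otimes k'$. If it contains $\sum u_i\otimes c_i$, with $c_i$ linearly independent over $k$, then each $u_i$ preserves $\W$.
\end{proof}

The \emph{genus} of a complement, or of a solution, is the geometric genus of $X_{\bar k}$. By (a), it is unchanged by any extension of $k$. Equivalences of complements are the same as isomorphisms of triples $(X,o,\cA)$.

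\begin{remark}\label{R:omega}
If $\W$ is isotropic for $\omega$, then $\W^\perp=\W$. If it is also isotropic for $u\omega$, then $u\W\subseteq\W$, and $u$ is constant by (a). Thus $\W$ determines $\omega$ up to a scalar. Consequently, equivalence classes of solutions and of Lagrangian complements coincide. \hfill$\lozenge$
\end{remark}

\section{The bound on the genus}\label{S:genus}

Let $C$ be a smooth projective curve over an algebraically closed field. If $p>0$, let $\mathsf F$ be its Frobenius morphism. If $p=0$, put $\mathsf F=\mathrm{id}$. A vector bundle is \emph{strongly semistable} if all its pullbacks under powers of $\mathsf F$ are semistable. We use three known facts.
\begin{enumerate}
\item[(F1)] For any bundle $\cB$, the Harder--Narasimhan factors of $\mathsf F^{e*}\cB$ are strongly semistable for some $e$ \cite[Theorem 2.7]{La}.
\item[(F2)] A tensor product of strongly semistable bundles is semistable \cite[Theorem 3.23]{RR}.
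\item[(F3)] If $C$ has positive genus, $\mathsf F_*$ preserves semistability \cite{MP}, \cite[Theorem 2.2]{Su}.
\end{enumerate}

\begin{lemma}\label{L:perfect}
Let $C$ have genus $g\ge2$, and let $\cB\neq0$ be a vector bundle with $H^1(\cB)=0$. Then no morphism $\cB\otimes\cB\to\cB$ is generically surjective.
\end{lemma}

\begin{proof}
Choose $e$ as in (F1). Let $\cQ$ be the last Harder--Narasimhan quotient of $\mathsf F^{e*}\cB$ and $\mu$ its slope. Adjunction gives a non-zero morphism $\cB\to\mathsf F^e_*\cQ$. Its image is a quotient of $\cB$, so it has no first cohomology and its Euler characteristic is non-negative. Since $\mathsf F^e_*\cQ$ is semistable by (F3), we get
\[
\chi(\cQ)=\chi(\mathsf F^e_*\cQ)\ge0,\qquad\text{that is,}\qquad\mu\ge g-1>0 .
\]
By (F2), the bundle $\mathsf F^{e*}\cB\otimes\mathsf F^{e*}\cB$ is filtered by semistable bundles of slope at least $2\mu>\mu$. It has therefore no non-zero morphism to $\cQ$. A generically surjective morphism $\cB\otimes\cB\to\cB$ would produce one.
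\end{proof}

\begin{theorem}\label{T:genus}
Let $k$ be any field and $\g$ a finite dimensional central simple Lie algebra over $k$. Then every complement has genus zero or one.

In the second case $E=X$ is an elliptic curve with origin $o$. Over $\bar k$ we have
\[
\cA=\bigoplus_{0\ne\alpha\in E(\bar k)}\cA_\alpha,\qquad[\cA_\alpha,\cA_\beta]\subseteq\cA_{\alpha+\beta},
\]
where $\cA_\alpha$ is an iterated extension of copies of $\cL_\alpha$, and $\cA_0=0$.
\end{theorem}

\begin{proof}
We may assume that $k=\bar k$. Let $\nu:C\to X$ be the normalization and $\cB=\nu^*\cA/\text{torsion}$. This is a bundle of Lie algebras with simple generic fibre. The sheaf $\cA$ has finite colength in $\nu_*\cB$, so $H^1(\cB)=0$. Lemma \ref{L:perfect}, applied to the bracket, shows that $C$ has genus at most one.

Let the genus be one. All Harder--Narasimhan slopes of $\cB$ are non-negative, because $H^1(\cB)=0$. Let $\cB_+\subseteq\cB$ be the part with positive slopes. On an elliptic curve semistable bundles are strongly semistable. So $\cB\otimes\cB_+$ has positive slopes by (F2), and the bracket maps it into $\cB_+$. By simplicity, $\cB_+$ is $0$ or $\cB$. In the latter case the bracket would have zero projection to the last Harder--Narasimhan quotient of $\cB$, which is impossible.

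Thus $\cB$ is semistable of degree zero. Then $\chi(\cB)=0=\chi(\cA)$, so $\cA=\nu_*\cB$. Hence $\W$ is a module over $\Gamma(C\setminus\{o\},\cO_C)$, and $C=X$ by the definition of $O$.

By Atiyah's theorem \cite{At}, $\cA$ is a direct sum of iterated self-extensions of the bundles $\cL_\alpha$. There are no non-zero morphisms between such extensions for different $\alpha$, which gives the rule for the bracket. The summand $\cA_0$ vanishes since $H^0(\cA)=0$.
\end{proof}

\section{Elliptic solutions}\label{S:elliptic}

\subsection{Gradings with zero identity component}
The fibre at $o$ of the decomposition in Theorem \ref{T:genus} is a grading of $\g\otimes\bar k$ by a subgroup of $E(\bar k)$. We now determine all such gradings.

\begin{proposition}\label{P:grading}
Let $k=\bar k$ and $p\ne2,3$. Let $\g=\bigoplus_{\alpha\in\Lambda}\g_\alpha$ be a grading by an abelian group $\Lambda$, generated by the support. Assume that $\g_0=0$, that the torsion subgroup of $\Lambda$ has two generators and, if $p>0$, that its $p$-primary part is cyclic.

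Then $\g\cong\Sl_n$ with $n$ invertible in $k$, and $\Lambda\cong(\ZZ/n)^2$. The grading is induced by an algebra grading $\Mat_n=\bigoplus_{\alpha\in\Lambda}ku_\alpha$ in which the $u_\alpha$ are invertible and
\[
u_\alpha u_\beta=b(\alpha,\beta)\,u_\beta u_\alpha
\]
for a non-degenerate alternating pairing $b$.
\end{proposition}

\begin{proof}
It suffices to treat finite $\Lambda$. Indeed, if $\Lambda$ is infinite, then for every large prime $\ell$ some surjection $\Lambda\to\Lambda_{\mathrm{tors}}\times\ZZ/\ell$ kills no element of the support. The coarser grading satisfies the hypotheses but violates the conclusion.

Write $\Lambda=\Lambda'\times\Lambda_p$, where $\Lambda_p$ is the $p$-primary part (zero if $p=0$). The group $S=\Hom(\Lambda',k^\times)$ has two generators and acts faithfully on $\g$ by automorphisms.

For $\chi\in\Lambda'$, let $\g(\chi)$ be the sum of the weight spaces of $S$ whose weights are multiples of $\chi$. This subalgebra is graded by the \emph{cyclic} group $\langle\chi\rangle\times\Lambda_p$. By Kreknin's theorem \cite{Kr}, a Lie ring graded by a finite cyclic group with zero identity component is solvable. Hence
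\begin{equation}\label{E:solv}
\g(\chi)\ \text{is solvable for every }\chi\in\Lambda'.
\end{equation}
By the Block--Wilson--Strade--Premet classification \cite[Theorem 7]{PrS}, $\g$ is classical (this includes the exceptional types), of Cartan type, or a Melikyan algebra.

\smallskip\noindent
\underline{Step 1}: $\g$ is classical. Otherwise $\g$ has a natural filtration which is stable under all automorphisms \cite[Sections 4.2 and 4.3]{St}. The algebra $\gr_0\g$ acts faithfully on $V=\gr_{-1}\g$. If $\dim V\ge2$, its derived algebra is $\Sl(V)$ or $\mathfrak{sp}(V)$. If $\dim V=1$, then $\g$ is a Zassenhaus algebra and $\gr_{-1}\g\oplus\gr_0\g\oplus\gr_1\g$ is a subalgebra of $\gr\g$ isomorphic to $\Sl_2$.

In each case $\gr\g$ contains an $S$-stable copy of $\Sl_2$ with weights $\chi,0,-\chi$ for some $\chi$. This is clear if $\dim V=1$. For $\Sl(V)$, take the copy attached to two members of an eigenbasis of $V$. For $\mathfrak{sp}(V)$, the group $S$ acts by similitudes, and we take the copy attached to two eigenvectors with non-zero symplectic product. Since $(\gr\g)(\chi)=\gr(\g(\chi))$, this contradicts \eqref{E:solv}.

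\smallskip
So $\g=[\Lie G,\Lie G]$ for a simple adjoint group $G$, and $\Aut(\g)=\Aut(G)$ by \cite{Ste}. We have $\g=\Lie G$, unless $G=\mathrm{PGL}_n$ with $p\mid n$. In that case $\g=\mathfrak{psl}_n$ has codimension one in $\Lie G$.

\smallskip\noindent
\underline{Step 2}: $\g^S=0$. This holds by assumption if $p=0$, so let $p>0$. The identity component $H$ of $G^S$ is reductive, with Lie algebra $(\Lie G)^S$. The derived algebra of $\Lie H$ lies in $\g^S$, which is solvable by \eqref{E:solv}. So $H$ is a torus, and $\g^S$ consists of semisimple elements.

Suppose that $x\in\g^S$ is non-zero and homogeneous. Its degree lies in $\Lambda_p$. Then $(\ad x)^{|\Lambda_p|}$ is a non-zero derivation of degree zero. It is inner because $\g$ is restricted. This contradicts $\g_0=0$.

\smallskip\noindent
\underline{Step 3}: $(\Lie G)^S=0$. We begin with a computation in the case $S\subset\mathrm{PGL}_n$. Lift the two generators to matrices whose orders are finite and invertible in $k$. They commute up to a root of unity, of order $m$ say, with $m$ invertible in $k$. The space $k^n$ is then a direct sum of irreducible modules of dimension $m$. If $m_i$ are their multiplicities, then
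\begin{equation}\label{E:mult}
n=m\sum m_i,\qquad\dim(\mathfrak{pgl}_n)^S=\sum m_i^2-1 .
\end{equation}

Suppose that $(\Lie G)^S\ne0$. By Step 2, $G=\mathrm{PGL}_n$ with $p\mid n$, and $(\mathfrak{pgl}_n)^S$ maps isomorphically to $\mathfrak{pgl}_n/\mathfrak{psl}_n$. Outer automorphisms act on this line by $-1$, so $S\subset\mathrm{PGL}_n$. Now \eqref{E:mult} gives $n=2m$, which is not divisible by $p$. This is a contradiction.

\smallskip\noindent
\underline{Step 4}: conclusion. Belavin and Drinfeld proved that if two commuting automorphisms of finite order of a complex simple Lie algebra have no common non-zero fixed vector, then the algebra is $\Sl_n$ and both are inner \cite[Section 5]{BD1}. This applies to $S$ also when $p>0$. Indeed, $\Aut(G)$ extends to a smooth group scheme over the Witt ring of $k$, in which $|S|$ is invertible. So the action of $S$ lifts to characteristic zero. The invariants form a direct summand, and they vanish by Step 3.

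Hence $S\subset G=\mathrm{PGL}_n$, and $n=m$ by \eqref{E:mult}. So $n$ is invertible in $k$, and the two generators are the clock and shift matrices. This gives the asserted description of the grading by $\Lambda'$.

Finally, each $u_\alpha$ with $\alpha\ne0$ has some degree $\delta\in\Lambda_p$. The operator $(\ad u_\alpha)^n$ is non-zero and preserves all lines $ku_\beta$. Hence $n\delta=0$ and $\delta=0$. As the support generates $\Lambda$, we get $\Lambda_p=0$.
\end{proof}

\subsection{The classification}
Let $E$ be an elliptic curve over $k$, let $n\ge2$ be invertible in $k$, and let $d\in(\ZZ/n)^\times$.

\begin{definition}
A \emph{theta algebra} of type $(E,n,d)$ is a central simple $k$-algebra $A$ of degree $n$ with an algebra grading
\[
A\otimes k^s=\bigoplus_{\alpha\in E[n]}k^su_\alpha
\]
such that $u_\alpha u_\beta=e_n(\alpha,\beta)^du_\beta u_\alpha$, and $\sigma(u_\alpha)\in k^su_{\sigma\alpha}$ for all $\sigma\in\cG$.
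\end{definition}

Trivialize each $\cL_\alpha$ at $o$. Line bundles rigidified in this way have no automorphisms. So there are canonical isomorphisms $\cL_\alpha\otimes\cL_\beta\cong\cL_{\alpha+\beta}$ and ${}^\sigma\!\cL_\alpha\cong\cL_{\sigma\alpha}$. Consequently
\begin{equation}\label{E:sheaf}
\bigoplus_{\alpha\ne0}u_\alpha\otimes\cL_\alpha
\end{equation}
descends to an acyclic sheaf of Lie algebras on $E$, with fibre $\Sl_1(A)$ at $o$.

This sheaf is the trace zero part of an Azumaya algebra, so its completed stalk at $o$ is $\Sl_1(A)[[z]]$. Its sections over $E\setminus\{o\}$ form a complement of genus one. By the residue theorem, this complement is Lagrangian for the trace form and a regular differential on $E$. For $k=\CC$ the resulting solution is Belavin's $r$-matrix.

\begin{theorem}\label{T:elliptic}
Let $k$ be a field of characteristic different from $2$ and $3$.
\begin{enumerate}
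\item[(a)] Every complement of genus one, for any finite dimensional central simple $\g$, comes from a theta algebra $A$. In particular, it is Lagrangian and $\g\cong\Sl_1(A)$.
\item[(b)] Two theta algebras give equivalent solutions if and only if they are isomorphic or anti-isomorphic as graded algebras, along an isomorphism of their elliptic curves.
\item[(c)] The isomorphism classes of theta algebras of type $(E,n,d)$ form a non-empty principal homogeneous space under $H^1(k,E[n])$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A finite subgroup of $E(\bar k)$ has two generators and cyclic $p$-primary part. By Theorem \ref{T:genus} and Proposition \ref{P:grading}, the sheaf $\cA_{\bar k}$ is the direct sum of the $\cL_\alpha$ with $0\ne\alpha\in E[n]$. These bundles are defined over $k^s$, and $\Hom(\cL_\alpha,\cA)$ commutes with field extensions. So the decomposition exists over $k^s$.

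A morphism between sums of the $\cL_\alpha$ is determined by its fibre at $o$. Hence the bracket and the descent datum of $\cA_{k^s}$ are determined by the graded Lie algebra $\g\otimes k^s\cong\Sl_n(k^s)$ with its Galois action.

An element $\sigma\in\cG$ acts on $\Sl_n(k^s)$ through a unique semilinear automorphism of $\Mat_n(k^s)$ or, if $n>2$, possibly through the negative of an anti-automorphism. In the second case $b(\sigma\alpha,\sigma\beta)=\sigma(b(\alpha,\beta))^{-1}$. However, every non-degenerate alternating pairing on $E[n]$ has the form $e_n^d$, and is therefore Galois equivariant. So the second case does not occur. The Galois invariants of $\Mat_n(k^s)$ form a theta algebra, and $\cA$ is given by \eqref{E:sheaf}.

(b) As in (a), isomorphisms of the sheaves \eqref{E:sheaf} correspond to graded isomorphisms $\Sl_1(A)\to\Sl_1(A')$. These are the restrictions of isomorphisms and of negatives of anti-isomorphisms $A\to A'$.

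(c) The theta group of $\cO_E(no)$ is a Galois equivariant central extension of $E[n]$ by $(k^s)^\times$, with commutator $e_n^{\pm1}$. Push it out along $x\mapsto x^{\pm d}$. The twisted group algebra of the result descends to a theta algebra of type $(E,n,d)$. Over $k^s$ all theta algebras of this type are isomorphic, with automorphism group $\Hom(E[n],\mu_n)\cong E[n]$. The claim follows by Galois descent.
\end{proof}

\begin{remark}
For $d=\pm1$, theta algebras are the enveloping algebras of the theta groups of $n$-descent. For $n\ge3$ they correspond to genus one normal curves in Severi--Brauer varieties \cite{CFOSS}. The existence of such curves is a delicate arithmetic question; see \cite{RS,AAS}. \hfill$\lozenge$
\end{remark}

\begin{remark}\label{R:two}
Theorem \ref{T:elliptic} fails for $p=2$. Let $k=\bar k$, let $m\ge3$ be odd, and choose $\eta\in E(k)\setminus E[m]$. Grade $\Mat_{2m}=\Mat_2\otimes\Mat_m$ by $E(k)$ as follows. The second factor is a theta algebra, and the two off-diagonal matrix units of the first have degrees $\pm\eta$.

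The identity component consists of the matrices $\operatorname{diag}(a,b)\otimes1$, whose trace is $a+b$. So it meets $\Sl_{2m}$ in the scalars. Hence the simple Lie algebra $\g=\mathfrak{psl}_{2m}$ has $\g_0=0$. The sheaf $\bigoplus\g_\alpha\otimes\cL_\alpha$, with the trace form, gives a solution of genus one for every $\eta$. \hfill$\lozenge$
\end{remark}

\section{Trigonometric solutions}\label{S:trig}

From now on $k$ has characteristic zero and $\kappa$ is the Killing form.

\subsection{Review of the theory over $\bar k$}
Let $\Pi$ be an affine Dynkin diagram. Let $\LL=\n_-\oplus\h\oplus\n_+$ be the derived Kac--Moody algebra of $\Pi$ over $\bar k$ modulo its centre, with Chevalley generators $e_i,f_i,h_i$. Put $\bb_\pm=\h\oplus\n_\pm$. We recall some facts from \cite[Chapter 8]{Kac} and \cite[Section 3]{AB}.

The algebra $\LL$ is a twisted loop algebra. Its centroid is $\bar k[t,t^{-1}]$, where $t$ is homogeneous of degree $\sum n_i\alpha_i$ with all $n_i>0$. The fibres of $\LL$ at the points of $U=\Spec\bar k[t,t^{-1}]$ are simple. The constant term of the Killing form is a non-degenerate invariant form $B$ on $\LL$. Let $\gamma_0\in\h\otimes\h$ be the Casimir element of $B|_\h$. For a root $\alpha$ we write $\bar\alpha=\alpha|_\h$.

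A \emph{Belavin--Drinfeld quadruple} $Q=(\Gamma_1,\Gamma_2,\tau,s)$ consists of proper subsets $\Gamma_1,\Gamma_2\subset\Pi$, an isometry $\tau:\Gamma_1\to\Gamma_2$ without cycles, and $s\in\wedge^2\h$ such that
\[
(\bar\alpha_{\tau i}\otimes1+1\otimes\bar\alpha_i)(s+\gamma_0/2)=0\qquad(i\in\Gamma_1).
\]
Its \emph{opposite} is $Q^{\mathrm{op}}=(\Gamma_2,\Gamma_1,\tau^{-1},-s)$. The quadruple is \emph{trivial} if $\Gamma_1=\emptyset$ and $s=0$.

Define Lie algebra endomorphisms $\vartheta_\pm$ of $\n_\pm$ by $\vartheta_+(e_i)=e_{\tau i}$ and $\vartheta_-(f_{\tau i})=f_i$ for $i\in\Gamma_1$, the other generators being sent to zero. They are nilpotent. View $s$ as an operator on $\h$ by contracting its first factor with $B$, and put
\[
P_Q=\begin{cases}(1-\vartheta_+)^{-1}&\text{on }\n_+,\\ \tfrac12+s&\text{on }\h,\\ 1-(1-\vartheta_-)^{-1}&\text{on }\n_-,\end{cases}
\qquad\mathfrak V_Q=\{(P_Qa,\,P_Qa-a)\mid a\in\LL\}.
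\]
Then $\mathfrak V_Q\subset\LL\times\LL$ is the Lagrangian subalgebra, complementary to the diagonal, which is attached in \cite[Theorem 4.1]{AB} to the twist defined by $Q$.

We need the following result \cite[Proposition 6.4, Theorem 6.9, Corollary 6.10 and Subsection 6.5]{AB}. It involves finitely many constants, so it carries over from $\CC$ to $\bar k$. Let $Y$ be the nodal cubic with smooth locus $U$. There is an acyclic sheaf of Lie algebras $\cA_Q$ on $Y$ such that:
\begin{itemize}
\item $\Gamma(U,\cA_Q)=\LL$;
\item its completed stalk at the node is the closure of $\mathfrak V_Q$ in the product of the completions of $\LL$ at $t=0$ and $t=\infty$;
\item for $o\in U$, the complement $\W(Q,o)=\Gamma(Y\setminus\{o\},\cA_Q)$ is Lagrangian for $dt/t$, and its $r$-matrix is the solution $\varrho_Q$ of Belavin and Drinfeld.
\end{itemize}

We call a solution over $k$ \emph{trigonometric} if it is equivalent over $\bar k$ to some $\varrho_Q$. We call it \emph{rational} if it is equivalent over $\bar k$ to $\gamma/(x-y)$ plus a polynomial.

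\begin{lemma}
A solution of genus zero is trigonometric or rational.
\end{lemma}

\begin{proof}
Over $\CC$, a formal solution is equivalent to a meromorphic one \cite[Theorem D]{A}, and the claim follows from \cite{BD1,BD2}. To pass to $\bar k$ we use a normal form.

A change of variable gives $f=1$ in \eqref{E:form}. Let $v(z)\in\g[[z]]$ be the image of $h(z,z)$ under the bracket. A gauge transformation $\phi$ conjugates the operator $\partial_z-\ad v$. So there is a unique $\phi$ with $\phi(0)=1$ which makes $v=0$. Two solutions with $f=1$ and $v=0$ are equivalent exactly when they are related by
\[
r\mapsto a\,(\phi\otimes\phi)\,r(ax,ay)
\]
with a non-zero scalar $a$ and a constant automorphism $\phi$.

Our solution is defined over a countable algebraically closed subfield $k_0\subseteq\bar k$, which we embed in $\CC$. Over $\CC$ it is equivalent to some $\varrho_Q$, or to $\gamma/(x-y)$ plus a polynomial. Fix $(\Pi,\Gamma_1,\Gamma_2,\tau)$, respectively the degree of the polynomial. The coefficients of the normal form depend polynomially on the finitely many remaining parameters. So the existence of these parameters and of $a^{\pm1},\phi^{\pm1}$ is expressed by polynomial equations over $k_0$ in finitely many unknowns. They have a solution in $\CC$, hence in $k_0$.
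\end{proof}

\subsection{Equivalences}
Let $T_Q$ be the torus of functions $x:\Pi\to\bar k^\times$ with $x_{\tau i}=x_i$ for $i\in\Gamma_1$. It acts on $\LL$ by
\[
\varphi_x(e_i)=x_ie_i,\qquad\varphi_x(f_i)=x_i^{-1}f_i .
\]
Let $\Omega$ be the Chevalley involution $e_i\leftrightarrow-f_i$. The definition of $P_Q$ gives
\begin{equation}\label{E:sym}
\varphi_xP_Q\varphi_x^{-1}=P_Q,\qquad\Omega\,(1-P_Q)\,\Omega=P_{Q^{\mathrm{op}}} .
\end{equation}
In the next proof, the use of generalized eigenspaces follows the treatment of constant $r$-matrices in \cite{KKPS}.

\begin{proposition}\label{P:iso}
The equivalences $\W(Q,o)\to\W(Q',o')$ correspond bijectively to the isomorphisms $\varphi:\LL\to\LL'$ which take $o$ to $o'$ and have one of the forms
\[
\theta\varphi_x\ \text{ with }\theta(Q)=Q',\qquad\qquad\theta\,\Omega\,\varphi_x\ \text{ with }\theta(Q^{\mathrm{op}})=Q' .
\]
Here $x\in T_Q$, and $\theta:\Pi\to\Pi'$ is an isomorphism of diagrams.
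\end{proposition}

\begin{proof}
An equivalence induces an isomorphism of function fields $\bar k(t)\to\bar k(t')$ taking $o$ to $o'$. By Remark \ref{R:omega}, it takes $dt/t$ to a multiple of $dt'/t'$. So it sends $t$ to a multiple of $(t')^{\pm1}$, and identifies $Y$ with $Y'$.

The sheaves are determined by their sections outside the marked point and their stalks at that point. Hence they are identified too, and restriction to $U$ gives $\varphi:\LL\to\LL'$. The condition at the node is that $\varphi\times\varphi$ maps $\mathfrak V_Q$ to $\mathfrak V_{Q'}$, after an exchange of factors if the exponent is $-1$. This means
\begin{equation}\label{E:P}
\varphi P_Q\varphi^{-1}=P_{Q'},\qquad\text{respectively}\qquad\varphi(1-P_Q)\varphi^{-1}=P_{Q'} .
\end{equation}
Conversely, such a $\varphi$ defines an equivalence. By \eqref{E:sym}, the maps in the statement satisfy \eqref{E:P}. It remains to show that there are no others. Composing with $\Omega$, we may assume the first equation.

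The generalized eigenspace of $P_Q$ for the eigenvalue $1$ is $\n_+\oplus\h_1$, for some subspace $\h_1\subseteq\h$. Its normalizer is graded by the root lattice and contains $\bb_+$. If it were larger, it would contain some $f_i$, by \cite[Lemma 1.5]{Kac}. But $[f_i,[f_i,e_i]]\notin\bb_+$. So the normalizer is $\bb_+$. In the same way the eigenvalue $0$ determines $\bb_-$.

Hence $\varphi$ respects $\bb_\pm$, $\h=\bb_+\cap\bb_-$ and $\n_\pm=[\bb_\pm,\bb_\pm]$. It also respects $B$. The space $\n_+\cap[\n_-,\n_-]^\perp$ is spanned by the $e_i$, whose $\h$-weights are distinct. The same holds for the $f_i$. The defining relations now give $\varphi(e_i)=x_ie_{\theta i}$ and $\varphi(f_i)=x_i^{-1}f_{\theta i}$, for an isomorphism of diagrams $\theta$. Restricting \eqref{E:P} to $\n_+$ and to $\h$, we find that $x\in T_Q$ and $\theta(Q)=Q'$.
\end{proof}

\subsection{The classification}

\begin{definition}
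A \emph{trigonometric datum} over $k$ consists of the following.
\begin{enumerate}
\item An affine Dynkin diagram $\Pi$ with a continuous action of $\cG$.
\item A continuous character $\varepsilon:\cG\to\{\pm1\}$. Let $K$ be the fixed field of its kernel.
\item A quadruple $Q$ over $\bar k$ such that $\sigma(Q)=Q$ if $\varepsilon(\sigma)=1$, and $\sigma(Q)=Q^{\mathrm{op}}$ otherwise. Here $\sigma$ acts on $s$ semilinearly, through $h_i\mapsto h_{\sigma i}$.
\item A unit $c$ of the \'etale $k$-algebra
\[
F=\{c:\Pi\to\bar k\mid c_{\sigma i}=\sigma(c_i)\text{ for }\sigma\in\cG,\ \ c_{\tau i}=c_i\text{ for }i\in\Gamma_1\}.
\]
If $\varepsilon=1$, we take $c=1$.
\item A point $o\in U$ which is fixed by the following semilinear action of $\cG$ on $\LL$:
\begin{equation}\label{E:action}
\bigl(\sigma(e_i),\sigma(f_i)\bigr)=\begin{cases}(e_{\sigma i},\ f_{\sigma i})&\text{if }\varepsilon(\sigma)=1,\\(-c_{\sigma i}f_{\sigma i},\ -c_{\sigma i}^{-1}e_{\sigma i})&\text{if }\varepsilon(\sigma)=-1 .\end{cases}
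\end{equation}
\end{enumerate}
The Lie algebra of the datum is the algebra of $\cG$-invariants in the fibre of $\LL$ at $o$.
\end{definition}

We identify $(K\otimes F)^\times$ with the group of $\Gal(\bar k/K)$-equivariant elements of $T_Q$. If $\varepsilon\ne1$, let $N:(K\otimes F)^\times\to F^\times$ be the norm. If $\varepsilon=1$, put $N=1$.

\begin{theorem}\label{T:trig}
Let $k$ be a field of characteristic zero. Every trigonometric datum defines a trigonometric solution for its Lie algebra, and every trigonometric solution over $k$ arises in this way.

Two data define equivalent solutions if and only if they have the same $\varepsilon$ and are related by equivariant isomorphisms of diagrams and by the moves
\[
(Q,c,o)\mapsto\bigl(Q^{\mathrm{op}},c^{-1},\Omega(o)\bigr),\qquad
(Q,c,o)\mapsto\bigl(Q,\,c/N(x),\,\varphi_x(o)\bigr),
\]
where $x\in(K\otimes F)^\times$.
\end{theorem}

\begin{proof}
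Given a datum, \eqref{E:sym} shows that the action \eqref{E:action} extends to $(Y,o,\cA_Q)$. So this triple descends to $k$. Let $\g$ be the fibre of the descended sheaf at $o$. Its completed stalk is isomorphic to $\g[[z]]$, since $H^2(\g,\g)=0$. We obtain a complement over $k$. It is Lagrangian for the invariant differential $\lambda\,dt/t$, where $\lambda\in K^\times$ satisfies $\sigma(\lambda)=\varepsilon(\sigma)\lambda$.

Conversely, let $\W$ be the complement of a trigonometric solution, and identify $\W\otimes\bar k$ with some $\W(Q,o)$. Then $\cG$ acts on $\W(Q,o)$ by semilinear equivalences. The action on the generic fibre is continuous.

For $\sigma\in\cG$, let $\sigma_0$ be the $\sigma$-semilinear automorphism of $\LL$ fixing all $e_i$ and $f_i$. It takes $\W(Q,o)$ to a complement of the same kind. By Proposition \ref{P:iso}, $\sigma$ acts as $\theta\varphi_x\sigma_0$ or as $\theta\Omega\varphi_x\sigma_0$. The maps $\theta$ define an action of $\cG$ on $\Pi$. The occurrence of $\Omega$ defines $\varepsilon$, and condition (3) holds.

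Our action differs from the action \eqref{E:action} with $c=1$ by a cocycle with values in $T_Q$. Here $\cG$ acts on $T_Q$ by $(\sigma x)_{\sigma i}=\sigma(x_i)^{\varepsilon(\sigma)}$. For $\varepsilon=1$, this is the torus $R_{F/k}\mathbb G_m$, and $H^1(k,T_Q)$ is trivial. For $\varepsilon\ne1$, it is the kernel of the norm $R_{K\otimes F/k}\mathbb G_m\to R_{F/k}\mathbb G_m$. Hilbert's Theorem 90 then gives
\[
H^1(k,T_Q)=F^\times/N\bigl((K\otimes F)^\times\bigr).
\]
Each class is represented by a cocycle which equals $1$ on $\ker\varepsilon$ and a fixed element of $F^\times$ elsewhere. So after conjugation by an element of $T_Q$, the action has the form \eqref{E:action}. It fixes the marked point, and we have found a datum.

Equivalences over $k$ are the $\cG$-equivariant equivalences over $\bar k$. Isomorphisms of diagrams transport data to data. The involution $\Omega$ transforms the action with parameter $c$ into the action with parameter $c^{-1}$. By Proposition \ref{P:iso}, it remains to decide when $\varphi_x$ intertwines the actions with parameters $c$ and $c'$. Evaluation on the generators gives the conditions
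\[
x_{\sigma i}=\sigma(x_i)\ \text{ if }\varepsilon(\sigma)=1,\qquad c_{\sigma i}=c'_{\sigma i}\,x_{\sigma i}\,\sigma(x_i)\ \text{ if }\varepsilon(\sigma)=-1 .
\]
They say that $x\in(K\otimes F)^\times$ and $c'=c/N(x)$.
\end{proof}

\begin{remark}
The points $o$ are easy to describe. By Hilbert's Theorem 90 we can rescale $t$ so that it is fixed by $\ker\varepsilon$. We have $\varphi_x(t)=t\prod x_i^{n_i}$.

If $\varepsilon=1$, then $o$ is given by $t(o)\in k^\times$, and the second move multiplies this number by the products $\prod x_i^{n_i}$ with $x\in F^\times$. If $\varepsilon(\sigma)=-1$, let $a\in k^\times$ be the value of $t\,\sigma(t)$ for $c=1$. Then $o$ is given by a point $t(o)\in K$ of the conic
\[
N_{K/k}\bigl(t(o)\bigr)=a\prod_{i\in\Pi}c_i^{n_i}.
\]
In both cases the solution is $\lambda\varrho_Q(\lambda(x-y))$. Here the formula for $\varrho_Q$ from \cite[Subsection 6.4]{AB} is read in the fibre of $\LL$ at $o$. \hfill$\lozenge$
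\end{remark}

\begin{remark}\label{R:standard}
Consider any continuous semilinear action of $\cG$ on $\LL$ which preserves the set $\{\bb_+,\bb_-\}$ and fixes a point $o$. It satisfies \eqref{E:P} for the trivial quadruple. So it defines a trigonometric solution for the invariants of the fibre at $o$. The character $\varepsilon$ records whether $\bb_+$ and $\bb_-$ are exchanged. \hfill$\lozenge$
\end{remark}

\section{Which Lie algebras carry solutions}\label{S:appl}

\subsection{Exceptional algebras and division algebras}

\begin{corollary}\label{C:quadratic}
If $\g$ becomes quasi-split over a quadratic extension $K/k$, it has a trigonometric solution with this field $K$. An algebra of type $G_2$, $F_4$ or $E_8$ has a trigonometric solution if and only if it splits over an extension of degree at most two.
\end{corollary}

\begin{proof}
The Borel subalgebras of $\g\otimes K$ are the $k$-points of a $k$-rational variety. Being opposite to one's conjugate is a non-empty open condition, so some Borel subalgebra $\bb$ is opposite to its conjugate $\bar\bb$. Let $\cG$ act on $\g_{\bar k}[t,t^{-1}]$ with $\sigma(t)=t^{\varepsilon(\sigma)}$. This action permutes $\bb+t\g_{\bar k}[t]$ and $\bar\bb+t^{-1}\g_{\bar k}[t^{-1}]$, and it fixes the point $t=1$. Now apply Remark \ref{R:standard}. If $\g$ is split, the same remark applies with $\varepsilon=1$.

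For the three exceptional types, $\Pi$ is untwisted and has no automorphisms. So $\ker\varepsilon$ fixes all Chevalley generators, and the fibre splits over $K$.
\end{proof}

\begin{corollary}\label{C:cyclic}
Let $A$ be a central division algebra of degree $n\ge2$. Then $\Sl_1(A)$ has a trigonometric solution with $\varepsilon=1$ if and only if $A$ is cyclic.
\end{corollary}

\begin{proof}
Take a datum with $\varepsilon=1$ and Lie algebra $\Sl_1(A)$. If $J\subsetneq\Pi$ were a $\cG$-orbit, then $\sum_{i\in J}e_i$ would give a non-zero nilpotent element of $A$. So $\cG$ is transitive on $\Pi$, which forces $\Pi=A_{n-1}^{(1)}$.

The invariants of $\h$ form a Cartan subalgebra of $\Sl_1(A)$. It is the trace zero part of a maximal subfield $M\subset A$. The group $\cG$ acts on its roots through the symmetric group on the $n$ embeddings of $M$, and it permutes the roots $\bar\alpha_i$, $i\in\Pi$. The only permutations with this property are the powers of an $n$-cycle. So $M/k$ is cyclic.

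Conversely, let $A$ be the cyclic algebra $(M,\rho,a)$. The skew Laurent ring $M[u,u^{-1};\rho]$ has centre $k[t,t^{-1}]$, where $t=u^n$. Its trace zero part is a form of $\Sl_n[t,t^{-1}]$, and the degree in $u$ is the principal grading. So $\bb_+$ and $\bb_-$ are defined over $k$. The fibre at $t=a$ is $\Sl_1(A)$, and Remark \ref{R:standard} applies.
\end{proof}

\subsection{Real forms}
Let $k=\RR$. The number $\lambda$ is real if $\varepsilon=1$, and imaginary otherwise. Accordingly, we call a trigonometric solution \emph{hyperbolic} or \emph{circular}.

By Theorem \ref{T:trig}, a hyperbolic solution is given by an automorphism of $\Pi$ of order at most two, a compatible quadruple and a sign of $t(o)$. For a circular solution the automorphism reverses the quadruple, and $c$ amounts to a sign on each stable string $\{i,\tau i,\tau^2i,\dots\}$, subject to the conic having a real point.

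\begin{theorem}\label{T:real}
Let $\g$ be a real form of a complex simple Lie algebra.
\begin{enumerate}
\item[(a)] It has an elliptic solution if and only if it is $\Sl_n(\RR)$ or $\Sl_m(\mathbb H)$.
\item[(b)] It has a circular solution.
\item[(c)] It has a hyperbolic solution if and only if no two black vertices of its Satake diagram are adjacent. This means that $\g$ is quasi-split or one of
\begin{gather*}
\Sl_m(\mathbb H),\qquad\mathfrak{so}^*(2n),\qquad\mathfrak e_{7(-5)},\qquad\mathfrak{su}(a,b)\ \ (|a-b|\le2),\\
\mathfrak{so}(a,b)\ \ (|a-b|\le4),\qquad\mathfrak{sp}(a,b)\ \ (|a-b|\le1).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The condition is necessary by Theorem \ref{T:elliptic}. Conversely, $\Mat_n(\RR)$ and $\Mat_{n/2}(\mathbb H)$ are cyclic algebras $(M,\rho,\pm1)$ for suitable \'etale algebras $M$. The powers of $u$ and the eigenvalues of $\rho$ on $M\otimes\CC$ grade their complexifications by the Galois module $\ZZ/n\times\mu_n$. This module is $E[n]$ for a real elliptic curve with rectangular period lattice. So both algebras are theta algebras.

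(b) This follows from Corollary \ref{C:quadratic}.

(c) Consider a hyperbolic datum, and let $\theta$ be the action of complex conjugation on $\Pi$. Let $\mathfrak a$ be the $\theta$-fixed part of the real span of the $h_i$. It maps to an abelian subalgebra of $\g$ which is diagonalizable over $\RR$. Let $\mathfrak m$ be its centralizer in $\g_\CC$.

Let $\Psi$ be the set of real roots $\alpha$ of $\LL$ which vanish on $\mathfrak a$, or equivalently satisfy $\overline{\theta\alpha}=-\bar\alpha$. It is stable under its own reflections and under addition of the degree of $t$. So it is an orthogonal union of irreducible affine root systems. The map $\theta$ preserves the positive roots of $\Psi$, hence permutes its simple roots.

If $\alpha$ is simple in $\Psi$, then $\theta\alpha$ is another simple root of the same component, and $\bar\alpha+\overline{\theta\alpha}=0$. In an irreducible affine root system, any proper subset of the simple roots has linearly independent gradients. So this component has just two simple roots, and the gradients of its roots are $\pm\bar\alpha$.

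Hence the non-zero weights of $\h$ on $\mathfrak m$ form mutually orthogonal pairs $\pm\bar\alpha$. The zero weight space is a Cartan subalgebra of $\g_\CC$ by \cite[Lemma 8.1]{Kac}. It follows that no sum of two roots of $\mathfrak m$ is a root. The black vertices are the simple roots of the centralizer of a maximal split abelian subalgebra containing $\mathfrak a$. This centralizer is a Levi subalgebra of $\mathfrak m$, so no two black vertices are adjacent.

Conversely, assume that no two black vertices are adjacent. Let $\sigma$ be the conjugation of $\g_\CC$. Choose a maximally split Cartan subalgebra, with split part $\mathfrak a$, and a compatible set of simple roots. The roots vanishing on $\mathfrak a$ are the $\pm\beta$ with $\beta$ black, and $\sigma\beta=-\beta$. For a white simple root $\alpha$ we have
\[
\sigma\alpha=\iota\alpha+\sum_{\beta\ \mathrm{black}}m_{\alpha\beta}\,\beta,\qquad m_{\alpha\beta}=-\langle\iota\alpha,\beta^\vee\rangle,
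\]
where $\iota$ is the involution of the Satake diagram. Put $m_\alpha=\sum_\beta m_{\alpha\beta}$. From $\sigma^2=1$ we get $m_{\iota\alpha}=m_\alpha$. If $\iota\alpha=\alpha$, then $m_\alpha$ is even. This is the parity condition on Satake diagrams; see \cite{Ar} or \cite[Definition 2.3]{Ko}.

We can therefore choose an integral coweight $\mu$ such that
\[
\langle\beta,\mu\rangle=1\ \ (\beta\text{ black}),\qquad\langle\alpha,\mu\rangle+\langle\iota\alpha,\mu\rangle=-m_\alpha\ \ (\alpha\text{ white}).
\]
Then $\langle\alpha+\sigma\alpha,\mu\rangle=0$ for every root $\alpha$. For $x\in\g_\CC$ of weight $\alpha$, including $\alpha=0$, put
\[
\tilde\sigma(xt^j)=\sigma(x)\,t^{j+\langle\alpha,\mu\rangle}.
\]
This is an antilinear involution of the Lie algebra $\g_\CC[t,t^{-1}]$. It fixes the point $t=1$ and induces $\sigma$ on the fibre there.

For $\nu\in\mathfrak a$, the function
\[
\ell(\alpha,j)=j+\tfrac12\langle\alpha,\mu\rangle+\langle\alpha,\nu\rangle
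\]
on the affine roots is $\tilde\sigma$-invariant. On $(\pm\beta,j)$ with $\beta$ black it equals $j\pm\frac12$. For generic $\nu$ it vanishes on no other affine root either. So its sign defines a triangular decomposition of $\g_\CC[t,t^{-1}]$ whose subalgebras $\bb_\pm$ are both $\tilde\sigma$-stable. Remark \ref{R:standard} gives a hyperbolic solution for $\g$.

The explicit list is read off from the table of Satake diagrams in \cite{Ar}.
\end{proof}

\end{document}
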